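\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\CH}{{\rm CH}}
\newcommand{\id}{{\rm id}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{Motives of affine varieties and ample divisors}
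\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lefschetz standard conjecture, and hence the Hodge conjecture,
implies Kimura's finiteness relation on every smooth affine complex variety. It also
implies that finite dimensionality of Chow motives passes from a smooth projective
variety to its smooth ample divisors, and that on every abelian variety all cycles of
positive Beauville degree are smash-nilpotent. These results come from one relation
in the Chow group of the powers of an ample divisor in an arbitrary smooth projective variety.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective complex variety and $X\subset Y$ a smooth ample divisor.
Our subject is the extent to which cohomology controls the rational Chow groups of the
powers of $X$ and of $Y-X$.

For $Y=\PP^n$ and $X$ of very small degree, the Chow groups of small dimension are
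trivial \cite{ELV}, \cite{O}. Chatzistamatiou \cite{C} obtained a decomposition of the
motive of $X$ in this case by computing a Chow group of the variety of hypersurfaces
with two marked points. With the same variety, Voisin \cite{V} showed that the
generalized Hodge conjecture and the Lefschetz standard conjecture give the expected
triviality of Chow groups for very general complete intersections. Such computations
require the marked points to impose independent conditions, so they apply only to small powers of $X$.

The conjecture of Kimura and O'Sullivan \cite{Ki}, that all Chow motives are finite
dimensional, concerns powers larger than the Betti numbers. It implies that a motive
without cohomology is zero. It is known for motives of abelian type, which include some
hypersurfaces of small degree \cite{Vi} and some K3 surfaces \cite{FF}; a recent
preprint \cite{OAI} treats surfaces with $p_g=0$. In general it has been deduced from
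conjectures which are themselves about rational equivalence, namely the Bloch--Beilinson
conjectures or Voevodsky's nilpotence conjecture, combined with the standard
conjectures \cite[Chapters~11, 12]{An}. Similarly, Ayoub \cite{Ay} deduced the weaker Schur
finiteness from the conservativity of motivic nearby cycles. Here we assume only the
Lefschetz standard conjecture, which is a case of the Hodge conjecture:
\begin{itemize}
\item[(L)] On every smooth projective complex variety the inverses of the hard Lefschetz
isomorphisms are induced by algebraic cycles.
\end{itemize}

For a smooth variety $U$ of dimension $d$, not necessarily projective, define
$$
\kappa_j(U)=\frac{1}{j!}\sum_{\sigma\in \fS_j}\sgn(\sigma)^{d+1}\,[\Gamma_\sigma]
\in \CH_{jd}(U^j\times U^j),
$$
where $\Gamma_\sigma$ is the graph of the permutation $\sigma$ and Chow groups have rational coefficients.
The vanishing of $\kappa_j$ is Kimura's relation for a motive of weight $d$. A cycle is
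smash-nilpotent if one of its exterior powers $z\times\dots\times z$ vanishes.

\begin{thm*}[see Theorems \ref{affine}, \ref{ample} and \ref{nilpotent}]
Assume {\rm (L)}.
\begin{enumerate}
\item For every smooth affine complex variety $U$ we have $\kappa_j(U)=0$ for all large $j$.
\item If a smooth projective variety $Y$ has a finite dimensional motive, then so has
every smooth ample divisor in $Y$.
\item Let $Y$ have a finite dimensional motive, and let $M$ be a direct summand of this
motive with cohomology only in degree $i$. If $2p>i$, then every cycle in $\CH^p(M)$ is
smash-nilpotent.
\end{enumerate}
\end{thm*}

Part (1) makes no assumption on the geometry of $U$: Kimura's relation holds on every affine open subset of
every smooth projective variety. Part (2) applies to smooth theta divisors, and by
iteration to general complete intersections in abelian varieties, products of curves or flag varieties.
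For an abelian variety $A$, part (3) says that Beauville's groups $\CH^p_{(s)}(A)$ consist of
smash-nilpotent cycles for all $p$ and all $s>0$, as predicted by Voevodsky \cite{Voe}.
This is known unconditionally for odd $s$ \cite{KS} and for one-cycles \cite{S}.

All three statements are conditional on (L). We do not obtain finite dimensionality for
all projective varieties, because (1) gives no control of the cycles supported on the
boundary. Nor do we improve the bounds of \cite{ELV} and \cite{O}.

The main step is Proposition \ref{main}. It states that for any smooth ample divisor $X$ in any $Y$, and $j$
large and even,
\begin{equation}\label{intro}
\kappa_j(X)=\sum_{i=1}^j \gamma_i|_{X^j\times X^j},\qquad
\gamma_i\in \CH(X^{i-1}\times Y\times X^{j-i}\times X^j).
\end{equation}
The proof goes as follows. We regard the equation of $X$ as a function on the cone over
$Y$ and add generic terms of very high degree. The resulting function $f$ still sees $X$
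at the vertex, and it moves in a linear system on which $2j$ points impose independent
conditions. So the method of \cite{C} applies to correspondences on the fibres of
$f(x_1)+\dots+f(x_j)$. The twisted de Rham cohomology $E$ of $f$ has some large rank $b$, and
$$
\Lambda^jE\cong \Lambda^{b-j}E^{\vee}\otimes \det E .
$$
Both sides come from families of varieties over the affine line. The left hand family
degenerates at $0$, but the right hand family is smooth over $0$ once $j$ exceeds the
middle Betti number of $X$. By (L) the isomorphism yields a correspondence which factors through a
family with good reduction. We compute it on the incidence variety and specialize to the
vertex. The use of the Fourier transform to obtain such identities between local systems is due to Katz \cite[Chapter~12]{Ka}.

\section{Sums of functions on a cone}

\subsection{}\label{conv}
We write $h(X)$ for the contravariant Chow motive with rational coefficients and $\Q(-1)$
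for the Lefschetz motive. Conjecture (L) implies that homological and numerical
equivalence agree over $\CC$ \cite{Kl1}, and therefore over every subfield of $\CC$.
Numerical motives over any field form a semisimple category \cite{J}. Thus (L) has the
following consequence.
\begin{itemize}
\item[(S)] For every morphism $\phi$ of Chow motives over a subfield of $\CC$ there is a
morphism $\psi$ in the opposite direction, over the same field, with
$\phi\psi\phi=\phi$ on cohomology.
\end{itemize}

\subsection{}\label{fourier}
For a regular holonomic $\mathcal D$-module $M$ on $\A^1_\CC$ let $\hat M$ be the
restriction of its Fourier transform to $\Gm={\rm Spec}\,\CC[\tau,\tau^{-1}]$. We use the
following standard facts, see \cite[Chapter~12]{Ka} and \cite{M}.
\begin{itemize}
\item[(a)] The functor $M\mapsto \hat M$ is exact and takes values in vector bundles with
connection. It kills $\OO_{\A^1}$ and sends the other simple modules to pairwise
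non-isomorphic irreducible connections.
\item[(b)] The connection $\hat M$ is regular at $0$. At infinity it is formally
isomorphic to $\bigoplus_{c\in \CC}\exp(-c\tau)\otimes R_c$, where $R_c$ is regular and its rank is the
dimension of the space of vanishing cycles of $M$ at $c$.
\end{itemize}
We call the numbers $c$, with multiplicity ${\rm rk}\,R_c$, the exponents of $\hat M$.
They add under tensor products.

For a function $F$ on a smooth variety $T$ put
$$
E^a(F)=\mathbb H^a\bigl(T,(\Omega_T^\bullet[\tau,\tau^{-1}],\,d-\tau\, dF)\bigr).
$$
This is $\hat M$ for $M=\mathcal H^{a-\dim T}F_+\OO_T$. The K\"unneth formula gives
$$
E^*(F(x)+F'(x'))=E^*(F)\otimes E^*(F'),
$$
with the usual sign rule for permutations of the factors. Adding a constant $c$ to $F$
tensors $E^*(F)$ with $\exp(-c\tau)$.

\subsection{}\label{tame}
Let $T$ be the total space of a vector bundle on a smooth projective variety, and write
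$F=F_0+\dots+F_e$ with $F_m$ homogeneous of degree $m$ along the fibres. We call $F$ tame
of degree $e$ if $F_e$ has no critical point outside the zero section. A sum
$F(x)+F'(x')$ of tame functions of degree $e$ is tame of degree $e$.

Let $F$ be tame. In the product of $\A^1$ with the projective completion of $T$, consider
the hypersurface $\cT$ given by $\sum_m F_mz^{e-m}=tz^e$. It contains the graph of $F$ as an open
subset, and the projection $\bar F:\cT\to\A^1$ is projective. The divisor $z=0$ is the
product of $\A^1$ with a smooth variety. Hence $\cT$ is smooth, and $F$ and $\bar F$ have
the same critical points. Moreover $\mathcal H^aF_+\OO_T$ and $\mathcal H^a\bar F_+\OO_\cT$
agree up to constant modules, so that $E^*(F)$ can be computed from $\bar F$.
Poincar\'e duality for $\bar F$ gives
\begin{equation}\label{duality}
E^{\dim T}(F)^\vee\cong E^{\dim T}(-F).
\end{equation}

\subsection{}\label{setup}
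Let $Y$ be smooth, projective and connected of dimension $n\geq 2$. Let $X\subset Y$ be a
smooth divisor, defined by a section $s$ of an ample line bundle $L$. We choose a
countable algebraically closed field of definition $k\subset \CC$. Put
$b_0=\dim H^{n-1}(X,\Q)$ and fix an even integer $j>b_0$.

Let $W$ be the total space of $L^{-1}$, with zero section $Y\subset W$. Sections of $L^m$
are functions on $W$, homogeneous of degree $m$. Put
$$
V=\bigoplus_{m=2}^e H^0(Y,L^m),
$$
where $e\geq 4$ is even and so large that the following holds.
\begin{itemize}
\item[(A1)] For any $2j$ distinct points of $W-Y$, the space $V$ surjects onto the
$2$-jets of functions at these points.
\item[(A2)] The bundles $L^{e-1}$ and $L^e$ are very ample, and some divisor in $|L^e|$
has an ordinary double point as its only singularity.
\end{itemize}
To achieve (A1), take $m\geq 2$ with $L^m$ and $L^{m+1}$ very ample. Their sections embed
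$W-Y$ in the complement of the origin of an affine space, and there the polynomials of
degree at most $6j$ without constant term suffice.

For $a\in V$ put $f_a=s+a$. Let $K=k(V)$ and let $f$ be the generic member of this family.
We fix a $k$-embedding $K\subset\CC$. The function $f$ is tame of degree $e$.

\begin{lemma}\label{critical}
The critical points $p_1,\dots,p_\mu$ of $f$ on $W-Y$ are nondegenerate, and $\mu\geq 2j$.
No nontrivial $\Q$-linear combination of the values $c_i=f(p_i)$ lies in $k$.
\end{lemma}

\begin{proof}
By (A1), the variety $I=\{(p,a);\,df_a(p)=0\}$ is an affine space bundle over $W-Y$, and
$\dim I=\dim V$. Also by (A1), some $f_a$ has $2j$ nondegenerate critical points. So
$I\to V$ is generically \'etale of degree $\mu\geq 2j$. The variety of triples $(p,p',a)$, with
$p\neq p'$ critical for $f_a$, is an affine space bundle over the space of pairs, hence
irreducible. The function $f_a(p)-f_a(p')$ is not constant on it. Therefore the Galois
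group of $K$ is doubly transitive on the $p_i$, and $c_1-c_2\notin k$.

The vectors $(r_i)\in\Q^\mu$ with $\sum r_ic_i\in k$ form a Galois submodule. By double
transitivity, $\Q^\mu$ is the sum of the constant vectors and a nontrivial irreducible module, which
contains $(1,-1,0,\dots,0)$. It remains to show that $\sum_i c_i$ is not a constant function of $a$.

Choose $a^0=\sum_m a^0_m\in V$ such that the divisor of $a^0_e$ has an ordinary double point
$y_0$ as its only singularity, and $a^0_{e-1}(y_0)\neq 0$. Let $w$ be the inverse of a
local fibre coordinate on $W$. Then $f_a=w^{-e}g$ with $g=a_e(y)+a_{e-1}(y)w+\cdots$, and the
critical points are given by
$$
d_yg=0,\qquad eg-w\,\partial_wg=0 .
$$
For $a=a^0$ the only solution with $w=0$ is $(y_0,0)$, and it is a simple solution. So, as
a general $a$ tends to $a^0$, exactly one critical point goes to infinity and the others
stay in a compact subset of $W$. The value at this point is $w^{1-e}\partial_wg/e$, which
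tends to infinity. Thus $\sum_i c_i$ is unbounded.
\end{proof}

\subsection{}\label{FG}
The critical locus of $f$ on the zero section is $X$. Near $X$ we have
$f=u\,(s(y)+a_2(y)u+\cdots)$ for a fibre coordinate $u$, so the zero fibre consists of two smooth
divisors crossing transversally along $X$. The sheaf of vanishing cycles is therefore
constant of rank one on $X$. By \ref{fourier}(b), the connection $E=E^{n+1}(f)$ has the
exponent $0$ with multiplicity $b_0$ and the simple exponents $c_1,\dots,c_\mu$. Its rank
is $b=b_0+\mu$.

Put $c=\sum_i c_i\in K$ and $q(v)=v^2+v^e$. We define two functions over $K$:
\begin{align*}
F&=\sum_{i=1}^{j}f(x_i)+q(v) &&\text{on } T=W^j\times\A^1,\\
G&=c-\sum_{i=1}^{b-j}f(x_i)+q(v)+v_1^e+v_2^e &&\text{on } T'=W^{b-j}\times \A^3 .
\end{align*}
Both are tame of degree $e$. Let $\bar F:\cT\to\A^1$ and $\bar G:\cT'\to\A^1$ be the families of \ref{tame}.

Up to an element of $k$, a critical value of $G$ is of the form $\sum_i(1-m_i)c_i$ with
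integers $m_i\geq 0$ and $\sum_i m_i\leq b-j$. Since $j>b_0$ we have $b-j<\mu$, and so
$m_i=0$ for some $i$. Lemma \ref{critical} shows:
\begin{equation}\label{good}
\text{$\bar G$ is smooth over a neighbourhood of $0\in\A^1$.}
\end{equation}

The group $\fG=\fS_j\times\{\pm1\}$ acts on the fibres of $\bar F$ by permuting the $x_i$
and changing the sign of $v$. Define a character and a projector by
$$
\chi(\sigma,\pm1)=\pm\,\sgn(\sigma)^n,\qquad
\pi=\frac1{|\fG|}\sum_{g\in\fG}\chi(g)[\Gamma_g].
$$
Put $t_0=c_1+\dots+c_j$. By Lemma \ref{critical}, the singular points of $\bar F^{-1}(t_0)$ are the
$j!$ ordinary double points $(p_{\sigma(1)},\dots,p_{\sigma(j)},0)$. Choose $t\in\CC$ close
to $t_0$ and transcendental over $K$. We regard the fibres $T_t\subset\cT_t$ and $\cT'_t$ as
varieties over $K(t)\subset\CC$.

The dimension $d=j(n+1)$ of $\cT_t$ is even. So the $j!$ disjoint vanishing spheres have
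self-intersection $\pm2$, and they span the $(-1)$-eigenspace of the monodromy around $t_0$.
The involution $v\mapsto-v$ reverses their orientations. If $\delta_0$ is one of them, then
$$
\delta=\sum_{\sigma\in\fS_j}\sgn(\sigma)^n\,\sigma\delta_0
$$
spans the $(-1)$-eigenspace in $\pi H^d(\cT_t)$, and $\langle\delta,\delta\rangle\neq0$.

\begin{lemma}\label{theta}
Assume {\rm (L)}. There are a smooth projective variety $J$ over $K$, an integer $r$, and morphisms
$$
\phi:h(\cT_t)\to h(\cT'_t\times J)(r),\qquad \psi:h(\cT'_t\times J)(r)\to h(\cT_t)
$$
over $K(t)$, such that $\Theta=\pi\psi\phi\pi$ satisfies $\Theta(\delta)=\delta$.
\end{lemma}

\begin{proof}
The connection $\det E$ has rank one, is regular at $0$ and has exponent $c$. So it is
$\exp(-c\tau)\otimes\tau^\alpha$ for some $\alpha\in\CC/\Z$, and $2\alpha=0$ by \eqref{duality}.
Since $E^1(v^e)=\bigoplus_{0<m<e}\tau^{m/e}$, the connection $\tau^\alpha$ is a summand of
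$E^2(v_1^e+v_2^e)$.

Let $E^1(q)^-$ be the anti-invariant part under $v\mapsto-v$; it has $0$ as an exponent.
Consider
$$
N=\Lambda^jE\otimes E^1(q)^-\cong\Lambda^{b-j}E^{n+1}(-f)\otimes\det E\otimes E^1(q)^- .
$$
As $E$ sits in degree $n+1$, the K\"unneth formula shows that $N$ is a summand of
$\pi E^{\dim T}(F)$. The second expression shows that it is a summand of $E^{\dim T'}(G)$.
Some irreducible constituent of $N$ has the exponent $t_0$. By \ref{fourier}(a) and (b) there is
a simple module $M$, with nonzero vanishing cycles at $t_0$, which is a constituent of both
$\pi\mathcal H^0\bar F_+\OO$ and $\mathcal H^0\bar G_+\OO$.

The monodromy acts by $-1$ on the vanishing cycles of $\bar F$ at $t_0$. Hence $M$ is not
supported at a point, and the monodromy of its local system around $t_0$ has the
eigenvalue $-1$. Let $S^\circ\subset\A^1_K$ be the complement of the critical values of $F$ and
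$G$. The direct images of $\CC$ under $\bar F$ and $\bar G$ are semisimple local systems on
$S^\circ$ \cite[4.2.6]{D}. So the local system of $M$ is a summand of $\pi R^d\bar F_*\CC$, necessarily
containing $\delta$, and we get a morphism of local systems
$$
\ell:R^d\bar F_*\CC\to R^{\dim T'-1}\bar G_*\CC\qquad\text{with }\ell(\delta)\neq0 .
$$

Let $J$ be a smooth projective compactification over $K$ of the fibre product of $\cT$ and
$\cT'$ over $S^\circ$. By the global invariant cycle theorem \cite[4.1.1]{D}, the class of $\ell$ in
$H^*(\cT_t\times\cT'_t,\CC)$ is the restriction of some $\xi\in H^*(J,\CC)$. Let $\phi$ be given
by the graph of the inclusion $\cT_t\times\cT'_t\to J$. Then
$\ell(\delta)=\pr_{\cT'_t*}(\phi(\delta)\cdot\pr_J^*\xi)$, and therefore $\phi(\delta)\neq0$.

Choose $\psi$ by applying (S) to $\phi\pi$ over $K(t)$. Then $\phi\Theta(\delta)=\phi(\delta)$.
Since $\Theta$ is defined over $K(t)$ it commutes with the monodromy, so $\Theta(\delta)$ is a
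multiple of $\delta$. It follows that $\Theta(\delta)=\delta$.
\end{proof}

\section{Cycles on the square of a fibre}

\subsection{}
We keep the notation and assume (L). Consider the incidence variety
$$
\Sigma=\Bigl\{(x,v,x',v',a)\in T^2\times V;\ \sum_i f_a(x_i)+q(v)=\sum_i f_a(x'_i)+q(v')\Bigr\}
$$
over $k$. The parameter $a$ and the common value of the two sides define a map
$\Sigma\to V\times\A^1$ with generic fibre $T_t\times T_t$.

Let $\Omega\subset T^2$ be the open set where the polynomial $(q(v)-q(v'))/(v^2-v'^2)$ does not
vanish. It is stable under $\fG\times\fG$ and contains the locus $v=v'=0$. We say that a cycle
is \emph{supported at the vertex} if at each point of its support we have $x_i\in Y$ for
some $i$.

\begin{lemma}\label{incidence}
On $(T_t\times T_t)\cap\Omega$, the class $\Theta-\pi$ is represented by a cycle supported at the vertex.
\end{lemma}

\begin{proof}
Extend $\Theta$ to a cycle of dimension $d+1+\dim V$ on $\Sigma\cap(\Omega\times V)$. Let
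$R\subset\Omega$ be the closed set where the linear form
$a\mapsto\sum_i a(x_i)-\sum_i a(x'_i)$ on $V$ is zero. Over $\Omega-R$ the variety $\Sigma$ is an
affine space bundle, and $T^2$ is a vector bundle over $Y^{2j}$. By the localization
sequence, our cycle is equivalent to the sum of the pullback of a class
$\gamma\in\CH(Y^{2j})$ and a cycle lying over $R$.

At a point of $R$, the $x_i$ outside $Y$ and the $x'_i$ outside $Y$ agree up to order, with
multiplicities, by (A1). The equation of $\Sigma$ then reads $q(v)=q(v')$, which on $\Omega$
means $v'=\pm v$. So the part of $\Sigma$ over $R$ lies in the union of the locus where some
$x_i\in Y$ and the varieties $\Gamma_g\times V$, $g\in\fG$. The latter have dimension
$d+1+\dim V$. On the generic fibre we obtain
$$
\Theta=\gamma+\sum_g m_g[\Gamma_g]+\Xi,
$$
with $m_g\in\Q$ and $\Xi$ supported at the vertex.

Now project to the $\chi$-isotypic part for the action of $\fG$ on the first factor. This
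fixes $\Theta$, and it kills $\gamma$, which is invariant under $v\mapsto-v$. We get
$\Theta=m\pi+\Xi'$ with $\Xi'$ supported at the vertex. The compact cycle $\delta\times\delta$ lies in
$\Omega$ and misses the support of $\Xi'$. Evaluation on it gives
$\langle\Theta(\delta),\delta\rangle=m\langle\delta,\delta\rangle$, and so $m=1$.
\end{proof}

\subsection{}
We now specialize to the vertex. Let $S\subset\A^1_K$ be an open neighbourhood of $0$ which
contains no critical value of $G$ and no nonzero critical value of $F$; it exists by
\eqref{good}. Let $S'$ be its inverse image under $\lambda\mapsto t=\lambda^2$. Using scalar
multiplication in the fibres of $W$, define
$$
\rho:T\times S'\to T,\qquad \rho(x,v,\lambda)=(\lambda^2x,\lambda v).
$$
The function $\lambda^{-2}F\circ\rho$ is regular. Let $\cQ\subset T\times S'$ be the hypersurface
where it equals $1$. It is smooth over $S'$, and $\rho$ identifies its generic fibre with
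$T_t\otimes K(\lambda)$. Its fibre over $\lambda=0$ is
$$
Q=\Bigl\{(x,v)\in T;\ v^2+\sum_{i=1}^j s(x_i)=1\Bigr\}.
$$
The map $\rho:\cQ\to\cT$ is a morphism over $\A^1$. On $Q$ it is the projection to $Y^j$
followed by the zero section. In particular the inverse image of $\Omega$ contains $Q\times Q$.

\begin{lemma}\label{special}
The class $\pi\in\CH_d(Q\times Q)$ is represented by a cycle supported at the vertex.
\end{lemma}

\begin{proof}
The specialization map \cite[\S20.3]{F} sends $\pi$ to $\pi$ and preserves support at the
vertex. By Lemma \ref{incidence} it is enough to show that $\Theta$ specializes to zero.

The family $\cZ=\cT'_S\times J$ is smooth and projective over $S$. Since $\cT$ is smooth over $K$, so
is $\cT_S\times_S\cZ$. Extend $\phi$ and $\psi$ to cycles on this variety and pull them
back by $\rho\times\id$ to $\cQ\times_S\cZ$. As $\cZ$ is smooth and proper over $S$, the
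pullbacks can be composed as correspondences relative to $S'$, and composition commutes with
restriction to fibres. This gives a class on $\cQ\times_{S'}\cQ$ whose generic fibre is the
restriction of $\psi\phi$.

Over $\lambda=0$ both correspondences are pulled back from $Y^j\times\cZ_0$. So their
composite is pulled back from $Y^j\times Y^j$, and is invariant under $v\mapsto-v$. The class
$\Theta$ is the projection of $\psi\phi$ to the $\chi$-isotypic part for both factors. Hence it
specializes to zero.
\end{proof}

\subsection{}\label{eps}
It remains to compute the Chow groups of $Q\times Q$; this is a form of Kn\"orrer periodicity. Locally we write $x_i=(y_i,u_i)$ with
$y_i\in Y$, and $s_i=s(y_i)$, so that $Q$ has the equation $v^2+\sum_i s_iu_i=1$. The part of $Q$
over $X^j$ is the disjoint union of two vector bundles $A_+$ and $A_-$ over $X^j$, on which $v=\pm1$. Its
complement $Q^\circ$ is an affine space bundle over $(Y^j-X^j)\times\A^1$, where $v$ is the
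coordinate on $\A^1$.

By homotopy invariance, $v\mapsto-v$ acts trivially on the higher Chow groups of
$Q^\circ\times Z$, for every variety $Z$. The localization sequence \cite{Bl} shows that
pushforward from $(A_+\sqcup A_-)\times Z$ to $Q\times Z$ is bijective on anti-invariant parts of
Chow groups. Applying this to both factors we get an isomorphism
$$
\epsilon:\CH_*(X^j\times X^j)\xrightarrow{\ \sim\ }\CH_{*+2j}(Q\times Q)^{--}
$$
onto the part which is anti-invariant under both involutions. It is the pullback to
$A_+\times A_+$, followed by pushforward and by projection to this part.

\begin{prop}\label{main}
Assume {\rm (L)}. Let $\imath:X\to Y$ be a smooth ample divisor in a smooth connected projective
complex variety of dimension $n\geq2$, and let $j>\dim H^{n-1}(X,\Q)$ be even. Then
\eqref{intro} holds. In other words, there are morphisms of Chow motives $\gamma_i,\gamma'_i$ with
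$$
\kappa_j(X)=\sum_{i=1}^j\gamma_i\circ(\imath_*)_i=\sum_{i=1}^j(\imath^*)_i\circ\gamma'_i,
$$
where $(\imath_*)_i$ and $(\imath^*)_i$ are $\imath_*:h(X)\to h(Y)(1)$ and $\imath^*:h(Y)\to h(X)$ on the
$i$-th tensor factor and the identity of $h(X)$ on the others.
\end{prop}

\begin{proof}
First we show that $\pi=2\epsilon(\kappa_j(X))$. For $0\leq i\leq j$ define
$Z_i\subset Q\times_{Y^j}Q$ by
$$
s_1=\dots=s_i=0,\qquad u_m=u'_m\ \ (m>i),\qquad v=v'.
$$
Then $Z_0$ is the diagonal, and $Z_j$ is the union of $A_+\times_{X^j}A_+$ and
$A_-\times_{X^j}A_-$. On the subvariety given by $s_1=\dots=s_{i-1}=0$ and $u_m=u'_m$ for $m>i$ we have
$$
v^2-v'^2=s_i\,(u'_i-u_i).
$$
So the divisor of $v-v'$ on it is $Z_{i-1}+Z_i$. As $j$ is even we get $[Z_0]=[Z_j]$, and the
anti-invariant part of the diagonal is $2\epsilon(\Delta_{X^j})$. The map $\epsilon$ commutes with
permutations and $\dim X+1=n$, which gives the claim.

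Next we show that the anti-invariant part of a cycle supported on $\{x_1\in Y\}\times Q$ is
the image under $\epsilon$ of a class restricted from $Y\times X^{j-1}\times X^j$. We have
$\{x_1\in Y\}=Y\times Q'$, where $Q'$ is defined like $Q$ with $j-1$ in place of $j$. Let
$A'_+\subset Q'$ be the analogue of $A_+$. By the argument of \ref{eps} it is enough to consider
classes
$$
\gamma\cap[(Y\times A'_+)\times A_+],\qquad \gamma\in\CH(Y\times X^{j-1}\times X^j).
$$
The subvariety $s_2=\dots=s_j=0$ of $Q$ maps to $Y\times X^{j-1}$ and has the equation
$v^2+s_1u_1=1$. The divisor of $v-1$ on it is $(Y\times A'_+)+A_+$. Therefore our class
equals $-\gamma\cap[A_+\times A_+]$, whose anti-invariant part is $-\epsilon(\gamma|_{X^j\times X^j})$.

The same holds for each $x_i$. Lemma \ref{special} and the injectivity of $\epsilon$ now give
\eqref{intro} over $K$, hence over $\CC$. This is the first formula, and the second is its transpose.
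\end{proof}

\section{Finite dimensional motives and nilpotent cycles}

\begin{thm}\label{affine}
Assume {\rm (L)}. If $U$ is a smooth connected affine complex variety, then $\kappa_j(U)=0$ in
$\CH(U^j\times U^j)$ for all large $j$.
\end{thm}

\begin{proof}
We may assume $n=\dim U\geq1$. It suffices to find one $j$, because $\kappa_{j+1}(U)$ is a
combination of translates of $\kappa_j(U)\times\Delta_U$ under permutations.

Resolve the projective closure of $U$ by blowing up centres in the boundary. This gives a
smooth projective $Y\supset U$ and a very ample line bundle with a section $s_0$ whose zero set is
$Y-U$. For general sections $s_1,s_2$ of this bundle and $\lambda\in\CC$ consider the ample divisor
$$
X_\lambda=\{(s_0+\lambda s_1)\,z_0^2=(s_0+\lambda s_2)\,z_1^2\}\subset Y\times\PP^1 .
$$
By Bertini's theorem $X_1$ is smooth. So $X_\lambda$ is smooth if $\lambda$ is transcendental over a
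countable field $k$ of definition of these data.

The involution $z_0\mapsto-z_0$ preserves $X_\lambda$ and acts trivially on $h(Y\times\PP^1)$.
Hence $\imath_*$ vanishes on the anti-invariant part of $h(X_\lambda)$. For suitable $j$,
Proposition \ref{main} gives
$$
\sum_{\sigma\in\fS_j}\ \sum_{\eta\in\{\pm1\}^j}\sgn(\sigma)^{n+1}\,\eta_1\cdots\eta_j\,[\Gamma_{\sigma\eta}]=0
\quad\text{in }\CH(X_\lambda^j\times X_\lambda^j).
$$
Rational Chow groups inject under field extensions, so this holds over $k(\lambda)$.
Restrict to the open part lying over $U$ and specialize to $\lambda=0$. The special fibre of
this open part is $U\times\{\pm1\}$, and the involution exchanges its two components. On the component
$(U\times\{1\})^{2j}$ only the terms with $\eta=1$ remain, and they give $\kappa_j(U)=0$.
\end{proof}

\begin{remark}
Restriction to the fibre over a point of $U^j$ gives
$$
\sum_\sigma\sgn(\sigma)^{n+1}[(x_{\sigma(1)},\dots,x_{\sigma(j)})]=0\quad\text{in }\CH_0(U^j)
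$$
for all $x_1,\dots,x_j\in U$. For odd $n$ this means that $\CH_0(\Sym^jU)=0$.
\end{remark}

\subsection{}\label{kimura}
We recall some results of Kimura \cite[\S\S5--7]{Ki}. A motive is even if one of its
exterior powers vanishes, odd if one of its symmetric powers vanishes, and finite
dimensional if it is the sum of an even and an odd motive. These summands carry the
cohomology of even and odd degree. Finite dimensional motives are stable
under summands, duals and tensor products. Every morphism between an even and an odd motive is
smash-nilpotent, and the smash-nilpotent morphisms form a tensor ideal. A homologically trivial
endomorphism of a finite dimensional motive is nilpotent.

In particular, homological projectors of a finite dimensional motive lift to projectors.
Moreover, if (S) holds, then a morphism which has finite dimensional source and is injective on
cohomology is split injective.

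We write $(g)$ for the tensor ideal generated by a morphism $g:N\to N'$. If
$\nu:\Q(0)\to N^\vee\otimes N'$ corresponds to $g$, then $(g)$ consists of the morphisms
$\varphi\circ(\nu\otimes\id)$. By iteration, $\id_P\in(g)$ implies $\id_P\in(g^{\otimes a})$ for every $a\geq1$.

\begin{lemma}\label{recycle}
Let $g:N\to N'$ be a morphism of finite dimensional motives. Suppose that $g$ factors through a
motive $P$ without cohomology, and that $\id_P\in(g)$. Then $g=0$.
\end{lemma}

\begin{proof}
Put $C=N^\vee\otimes N'$ and $P'=N^\vee\otimes P$. The morphism $\nu:\Q(0)\to C$ is a composite of
$u:\Q(0)\to P'$ and $w:P'\to C$. Also $\id_{P'}=\varphi\circ(\nu\otimes\id_{P'})$ for some
$\varphi:C\otimes P'\to P'$. The endomorphism $\theta=w\circ\varphi\circ(\id_C\otimes u)$ of $C$ satisfies
$$
\theta\nu=w\varphi(\nu\otimes u)=wu=\nu .
$$
It factors through $P'$, so it is homologically trivial and hence nilpotent. Thus $\nu=0$.
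\end{proof}

\begin{thm}\label{ample}
Assume {\rm (L)}. Let $X$ be a smooth ample divisor in a smooth projective complex variety $Y$.
If $h(Y)$ is finite dimensional, then so is $h(X)$.
\end{thm}

\begin{proof}
We may assume that $Y$ is connected and $\dim Y\geq2$. We treat the case where $\dim X$ is even. For the other case
exchange even and odd, exterior and symmetric powers, and rows and columns. Write
$h(Y)=h^+\oplus h^-$ with $\Lambda^{m+1}h^+=0$ and $\Sym^{m+1}h^-=0$.

By the Lefschetz theorems, $\imath^*:h^-\to h(X)$ is surjective on odd cohomology. By (S) and
\ref{kimura}, a summand $N$ of $h^-$ maps isomorphically onto the odd cohomology and splits off.
So $h(X)=N\oplus M$, where $M$ has only even cohomology. We have to show that $M$ is even.

Let $\alpha=(\alpha^+,\alpha^-):M\to h(Y)(1)$ and $\beta=(\beta^+,\beta^-):h(Y)\to M$ be induced by
$\imath_*$ and $\imath^*$, and put
$$
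g=\alpha^-\beta^-:h^-\to h^-(1).
$$
Let $\kappa_r$ be the antisymmetrizer on $M^{\otimes r}$. Proposition \ref{main} gives
$\kappa_j=\gamma(\alpha\otimes\id)\kappa_j=\kappa_j(\beta\otimes\id)\gamma'$ for some $j$, $\gamma$ and $\gamma'$. For
$r>j$ we apply this to $j$ consecutive factors of $M^{\otimes r}$ at a time, and obtain
\begin{equation}\label{twosided}
\kappa_r=\Gamma\circ(\alpha^{\otimes(r-j)}\otimes\id)\circ\kappa_r\circ(\beta^{\otimes(r-j)}\otimes\id)\circ\Gamma'
\end{equation}
for some $\Gamma$ and $\Gamma'$. Choose $r>2j+2m$ with $r>\dim H^*(M)$, and expand $\alpha$ and $\beta$ in
\eqref{twosided} into their components. A term with more than $m$ factors $\alpha^+$, or more
than $m$ factors $\beta^+$, vanishes because $\Lambda^{m+1}h^+=0$. Every other term has more than $r/2$
factors $\alpha^-$ and more than $r/2$ factors $\beta^-$. After expanding the middle $\kappa_r$ into
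permutations, each summand therefore contains a tensor factor $g$. This proves
\begin{equation}\label{ideal}
\id_{\Lambda^rM}\in(g).
\end{equation}

Put $a=(m+1)r$. Let $P\subset M^{\otimes a}$ be the sum of the $\fS_a$-isotypic components whose
Young diagrams have at least $r$ rows. It is a summand of a sum of copies of
$\Lambda^rM\otimes M^{\otimes(a-r)}$. Hence $P$ has no cohomology, and $\id_P\in(g^{\otimes a})$ by
\eqref{ideal}. The other diagrams have more than $m$ columns, so they do not occur in
$(h^-)^{\otimes a}$. Thus $g^{\otimes a}$ factors through $P$. Lemma \ref{recycle} gives
$g^{\otimes a}=0$, and then \eqref{ideal} gives $\Lambda^rM=0$.
\end{proof}

The next lemma does not require $h(Y)$ to be finite dimensional.

\begin{lemma}\label{divisible}
Assume {\rm (L)}. Let $Y$ be smooth, connected and projective of even dimension $n\geq 2$, and let
$L:h(Y)(-1)\to h(Y)$ be multiplication by an ample class. Let $\varphi:h(Y)\to M$ be a morphism such
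that $\varphi L$ is smash-nilpotent. Then $\varphi(z)$ is smash-nilpotent for every $z\in\CH_l(Y)$ with $2l<n$.
\end{lemma}

\begin{proof}
Since $2l<n$, the group $\CH_l(Y)$ is spanned by smooth subvarieties \cite[Theorem~5.8]{Kl2},
and each of them lies on a smooth divisor $X\in|mL|$ for large $m$ \cite{AK}. So we may assume
$z=\imath_*z'$ with $z'\in\CH_l(X)$. As $\dim X$ is odd, $\kappa_j(X)$ is the symmetrizer, and it fixes
$z'^{\otimes j}$. Proposition \ref{main} gives
$$
z'^{\otimes j}=\sum_i(\imath^*)_i\,\gamma'_i(z'^{\otimes j}).
$$
Applying $(\varphi\imath_*)^{\otimes j}$ we find that $\varphi(z)^{\otimes j}$ lies in the tensor ideal generated by
$\varphi\imath_*\imath^*=m\,\varphi L$.
\end{proof}

\begin{thm}\label{nilpotent}
Assume {\rm (L)}. Let $Y$ be a smooth projective complex variety with finite dimensional
motive, and let $M$ be a summand of $h(Y)$ with cohomology only in degree $i$. If $2p>i$,
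then every element of $\CH^p(M)={\rm Hom}(\Q(-p),M)$ is smash-nilpotent.
\end{thm}

\begin{proof}
For odd $i$ the motive $M$ is odd and the assertion is contained in \ref{kimura}. Let $i$ be even.
By (L) the Lefschetz decomposition of $H^i(Y)$ is algebraic. The primitive part of $H^m(Y)$ injects
into the primitive middle cohomology of a general linear section $Y_m$ of dimension $m$, and
$h(Y_m)$ is finite dimensional by Theorem \ref{ample}. By \ref{kimura}, $M$ is a summand of a sum
of motives $P_m(-r)$ with $m+2r=i$, where $P_m$ is a summand of $h(Y_m)$ which carries the
primitive middle cohomology. So we may assume that $n=\dim Y=i$ and that the cohomology of $M$ is
primitive. If $n=0$ then $\CH^p(M)=0$. Let $n\geq 2$.

Let $X$ be a smooth hyperplane section. By Theorem \ref{ample} we have $h(X)=h^+(X)\oplus h^-(X)$. As
$\dim X$ is odd, the Lefschetz theorems show that $\imath_*$ is injective on the even cohomology of $X$,
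and that its image in $H^n(Y)$ is $LH^{n-2}(Y)$. Hence
$$
h^+(X)(-1)\oplus M\to h(Y)
$$
is injective on cohomology, and so split injective. We obtain a retraction $\varphi:h(Y)\to M$
such that $\varphi\imath_*$ vanishes on $h^+(X)(-1)$. On $h^-(X)(-1)$ the morphism $\varphi\imath_*$ goes from an odd to an even
motive. Therefore $\varphi L=\varphi\imath_*\imath^*$ is smash-nilpotent. A cycle $z\in\CH^p(M)$ has dimension
$n-p<n/2$ and satisfies $z=\varphi(z)$. Now apply Lemma \ref{divisible}.
\end{proof}

\begin{remark}
For an abelian variety $A$, the group $\CH^p_{(s)}(A)$ is $\CH^p(h^{2p-s}(A))$ for the decomposition
of \cite{DM}. Under (L) it therefore consists of smash-nilpotent cycles whenever $s>0$. Beauville
\cite{Be} conjectured that $\CH^p_{(s)}(A)=0$ for $s<0$ and that $\CH^p_{(0)}(A)$ injects into
cohomology. Granting (L), these two statements for a given $A$ and $p$ imply that every numerically
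trivial cycle of codimension $p$ on $A$ is smash-nilpotent.
\end{remark}

\begin{thebibliography}{OAI}

\bibitem[AK]{AK} A. Altman, S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme},
Comm. Algebra 7 (1979), 775--790.

\bibitem[An]{An} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem[Ay]{Ay} J. Ayoub, \emph{The motivic vanishing cycles and the conservation conjecture}, in: Algebraic cycles and
motives, Vol.~1, London Math. Soc. Lecture Note Ser. 343, 2007, 3--54.

\bibitem[Be]{Be} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986), 647--651.

\bibitem[Bl]{Bl} S. Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994), 537--568.

\bibitem[C]{C} A. Chatzistamatiou, \emph{Motives of hypersurfaces of very small degree}, arXiv:0801.2494.

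\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[DM]{DM} C. Deninger, J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform},
J. Reine Angew. Math. 422 (1991), 201--219.

\bibitem[ELV]{ELV} H. Esnault, M. Levine, E. Viehweg, \emph{Chow groups of projective varieties of very small degree},
Duke Math. J. 87 (1997), 29--58.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FF]{FF} S. Floccari, L. Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.

\bibitem[J]{J} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992), 447--452.

\bibitem[KS]{KS} B. Kahn, R. Sebastian, \emph{Smash-nilpotent cycles on abelian 3-folds}, Math. Res. Lett. 16 (2009), 1007--1010.

\bibitem[Ka]{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

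\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem[Kl1]{Kl1} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des
sch\'emas, North-Holland, 1968, 359--386.

\bibitem[Kl2]{Kl2} S. Kleiman, \emph{Geometry on Grassmannians and applications to splitting bundles and smoothing cycles},
Publ. Math. IH\'ES 36 (1969), 281--297.

\bibitem[M]{M} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.

\bibitem[OAI]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint (2026), github.com/openai/math.

\bibitem[O]{O} A. Otwinowska, \emph{Remarques sur les groupes de Chow des hypersurfaces de petit degr\'e},
C. R. Acad. Sci. Paris S\'er. I 329 (1999), 51--56.

\bibitem[S]{S} R. Sebastian, \emph{Smash nilpotent cycles on varieties dominated by products of curves},
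Compos. Math. 149 (2013), 1511--1518.

\bibitem[Vi]{Vi} C. Vial, \emph{Projectors on the intermediate algebraic Jacobians}, arXiv:0907.3539.

\bibitem[Voe]{Voe} V. Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero},
Internat. Math. Res. Notices 1995, no.~4, 187--198.

\bibitem[V]{V} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete
intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 449--475.

\end{thebibliography}

\end{document}
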